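\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Conjugacy in Zappa--Sz\'ep products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isomorphism between two subgroups of index $m$ in a free group of rank $r$ determines an HNN extension, which factorises as a Zappa--Sz\'ep product of two free groups. Its conjugacy problem is decidable if $m=1$ or $r=1$, and Ate\c{s} has asked whether this holds in general. We show that it does not. There are counterexamples for every index $m\geq 2$, for every rank $r\geq 2$, and for all but finitely many pairs $(r,m)$ with $r,m\geq2$. We also treat the quotients in which the stable letter has finite order $n$, and determine exactly the pairs $(m,n)$ for which conjugacy can be undecidable.
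\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A group is a Zappa--Sz\'ep product of two subgroups if each of its elements is uniquely an element of the first followed by an element of the second. The multiplication is then determined by the two factors and a distributive law, that is, a rule for moving elements of one factor past elements of the other.

HNN extensions supply many examples. Let $F$ be a free group of finite rank $r$, and let $\rho\colon H\to K$ be an isomorphism between subgroups of the same finite index $m$. Then
\[
F{*_\rho}=\langle F,t \mid tht^{-1}=\rho(h)\ \ (h\in H)\rangle
\]
is a Zappa--Sz\'ep product of $F$ with a free group of rank $m$, and its distributive law is computed by an automaton with $m$ states; see \cite{ates} and the earlier work of Lawson and Wallis \cite{lw}. In particular its word problem is decidable. Ate\c{s} \cite[Problem 7.4]{ates} asks whether its conjugacy problem is decidable when $m>1$.

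The known results lie on either side of this question. For $r=1$ we have Baumslag--Solitar groups, and for $m=1$ we have free-by-cyclic groups. Conjugacy is decidable in both cases \cite{as,bmmv,bm}, and also in all ascending HNN extensions of finitely generated free groups \cite{logan}. On the other hand, Miller \cite{miller} constructed free-by-free groups with undecidable conjugacy problem, and Bogopolski, Martino and Ventura \cite{bmv} gave examples of the form $F_3\rtimes F_{14}$. These use a separate stable letter for each of a list of automorphisms, whereas we have only one stable letter available.

We will answer the question in the negative. The idea is that a conjugacy class of $F$ can meet $H$ in several conjugacy classes of $H$, and $\rho$ may treat these differently. So one stable letter can do the work of many. The encoding of a word problem that we use is that of Mihailova \cite{mih} and Miller; our contribution is to fit it into a single automorphism of a subgroup of prescribed index. We obtain undecidable examples in three ranges:
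\begin{enumerate}
\item $r,m\geq 2$ and $(r-2)(m-1)\geq14$, which includes index $2$;
\item $r\geq2$ and $m\geq28$, which includes rank $2$;
\item $\rho$ of finite order $n$, for any $m,n\geq2$ other than $m=n=2$, with $r=13n+2$.
\end{enumerate}
In each case it is already undecidable whether an element is conjugate to one fixed generator. The groups in (1) are residually finite. In (3) we may also impose $t^n=1$, which gives Zappa--Sz\'ep products of $F$ with a free product of $m$ cyclic groups of order $n$, of the kind studied in \cite{ates}. For these the restriction on $(m,n)$ is best possible.

Sections~\ref{ext} and~\ref{word} collect the background on extensions and on word problems. Section~\ref{loops} gives the general construction, and Sections~\ref{index}--\ref{order} apply it in the three ranges. In Section~\ref{comparison} we compare these with the decidable cases, and Section~\ref{future} records what remains open.

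\section{Extensions and their factorisations}\label{ext}

In this section we fix notation and recall some known facts. Throughout, $F$ is free on a finite set $X$, and $H$ is a subgroup of finite index $m$. All our examples will have $K=H$, so we restrict to that case.

\begin{definition}
Let $n\in\{1,2,\ldots,\infty\}$ and let $\rho$ be an automorphism of $H$ with $\rho^n=1$. We write
\[
E_n(\rho)=\langle F,t\mid tht^{-1}=\rho(h)\ \ (h\in H),\ \ t^n=1\rangle .
\]
For $n=\infty$ the conditions $\rho^n=1$ and $t^n=1$ are omitted, so $E_\infty(\rho)=F{*_\rho}$.
\end{definition}

Thus $E_n(\rho)$ is the amalgamated product $F*_H(H\rtimes_\rho C_n)$, where $C_n$ is cyclic of order $n$. In particular it contains $F$. We will need the following standard description of conjugacy between elements of $F$.

\begin{proposition}\label{chain}
Conjugacy in $E_n(\rho)$, restricted to $F$, is the equivalence relation generated by conjugacy in $F$ and the pairs $(h,\rho(h))$ with $h\in H$.
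\end{proposition}

\begin{proof}
Equivalent elements are clearly conjugate. Conversely, suppose that $g,g'\in F$ and $g'=z^{-1}gz$. Write
\[
z=f_0t^{j_1}f_1\cdots t^{j_l}f_l\qquad(f_i\in F)
\]
with $l$ as small as possible. We use induction on $l$, the case $l=0$ being clear.

By minimality $t^{j_i}\neq1$ for all $i$, and $f_i\notin H$ for $0<i<l$. Put $g_0=f_0^{-1}gf_0$. Then
\[
f_lg'f_l^{-1}=t^{-j_l}f_{l-1}^{-1}\cdots t^{-j_1}\,g_0\,t^{j_1}\cdots f_{l-1}t^{j_l}.
\]
If $g_0\notin H$, the right-hand side is a reduced word of length at least three in the amalgamated product. It then lies outside $F$ by the normal form theorem \cite[Chapter IV]{ls}, a contradiction. So $g_0\in H$. Now $t^{-j_1}g_0t^{j_1}=\rho^{-j_1}(g_0)$ is equivalent to $g$, and by induction it is equivalent to $g'$.
\end{proof}

It will be convenient to work with all the conjugates of $H$ at once. Let $\Omega$ be the set of right cosets of $H$, with base point $o=H$. Equivalently, we may start with a transitive right action of $F$ on a set $\Omega$ of size $m$, and take $H$ to be the stabiliser of $o$.

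\begin{definition}
The \textbf{action groupoid} $\G$ has objects $\Omega$ and arrows $(\omega,g)\colon\omega\to\omega g$ for $g\in F$. Arrows are composed from left to right:
\[
(\omega,g)(\omega g,g')=(\omega,gg').
\]
The arrows $(\omega,x)$ with $x\in X$ are called \textbf{edges}.
\end{definition}

A reduced word determines a unique reduced path from each object, so $\G$ is the free groupoid on its edges. Its vertex group at $o$ is $H$. Hence an identity-on-objects automorphism $\Theta$ of $\G$ restricts to an automorphism $\rho$ of $H$.

\begin{remark}\label{zs}
The factorisation can be read off from $\Theta$. Write $\Theta(\omega,g)=(\omega,\theta_\omega(g))$, and put $t_{of}=\theta_o(f)^{-1}tf$, which depends only on the point $of$. Then $E_\infty(\rho)$ is the Zappa--Sz\'ep product of $F$ and the free group on the $t_\omega$, with distributive law
\[
t_\omega\,g=\theta_\omega(g)\,t_{\omega g};
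\]
see \cite[Section 1 and Proposition 2.1]{ates}. If $\Theta^n=1$, then imposing $t_\omega^n=1$ for all $\omega$ gives a Zappa--Sz\'ep product of $F$ with the free product of $m$ copies of $C_n$ \cite[Theorem A]{ates}. We use these facts only to identify our groups as Zappa--Sz\'ep products.
\end{remark}

\section{Word problems as orbit problems}\label{word}

We now recall the source of undecidability. Borisov \cite{bor} constructed a finitely generated group with twelve defining relations and undecidable word problem. By the theorem of Higman, Neumann and Neumann \cite{hnn}, it embeds in a two-generator group with the same number of defining relations. This gives the following.

\begin{theorem}\label{borisov}
Let $P$ be free on $b,c$. There are elements $r_1,\ldots,r_{12}\in P$ such that membership in their normal closure $R$ is undecidable.
\end{theorem}

\begin{definition}
The \textbf{basic moves} are the fourteen permutations of $P$ given by
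\[
\gamma_i(w)=r_iw\quad(1\leq i\leq12),\qquad
\gamma_{13}(w)=bwb^{-1},\qquad
\gamma_{14}(w)=cwc^{-1}.
\]
We write $\Gamma$ for the group they generate.
\end{definition}

Each basic move has the form $w\mapsto vwu$ for some $u,v\in P$. The next observation underlies the constructions of \cite{mih,miller}.

\begin{proposition}\label{orbit}
The $\Gamma$-orbit of $1$ is $R$.
\end{proposition}

\begin{proof}
Each basic move maps $R$ onto itself. Conversely, $\Gamma$ contains conjugation by every $g\in P$, so it contains left multiplication by each $gr_ig^{-1}$. It therefore contains left multiplication by every element of $R$.
\end{proof}

\section{Automorphisms from marked loops}\label{loops}

In this section we show how one automorphism of $H$ can perform several moves. We begin with a choice of $\rho$ that cannot work.

\begin{example}[Non-example]
Suppose that $\rho$ is the restriction of an automorphism $\varphi$ of $F$. If $g\in F$ has no $F$-conjugate in $H$, then by Proposition~\ref{chain} it acquires no new conjugates in $F$. Otherwise the elements of $F$ conjugate to it in $E_n(\rho)$ are the $F$-conjugates of the $\varphi^k(g)$, for $k\in\Z$. Membership in this set is decidable by Brinkmann's theorem \cite{brink}. The difficulty is that the $F$-conjugacy class of $\rho(h)$ depends only on that of $h$, so only one move is available.
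\end{example}

To avoid this we will alter a generator differently at different objects of $\G$.

\begin{definition}
Given $Q\subseteq X$, a \textbf{marked loop} is an edge $(\omega,q)$ with $q\in Q$ and $\omega q=\omega$. We write $\Lambda$ for the set of marked loops, and $\G_0$ for the subgroupoid on all of $\Omega$ generated by the other edges.

A \textbf{marking} consists of such a set $Q$ and a subgroup $P\leq F$, free on two specified elements $b,c$, satisfying the following conditions.
\begin{itemize}
\item[(M1)] $P$ acts trivially on $\Omega$.
\item[(M2)] If $(\omega,q)\in\Lambda$ and $w\in P$, then $(\omega,w)$ lies in $\G_0$.
\item[(M3)] If $q,q'\in Q$ and $w,w'\in P$, and $qw$ is conjugate to $q'w'$ in $F$, then $q=q'$ and $w=w'$.
\end{itemize}
\end{definition}

We think of $qw$ as a word $w$ together with a state $q$. Condition (M3) says that both can be recovered from the $F$-conjugacy class. The marked loops labelled $q$ will be the instructions available in that state.

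\begin{definition}
A \textbf{program} on a marking consists of
\begin{itemize}
\item a permutation $\sigma$ of $\Lambda$ taking each loop to a loop at the same object, and
\item elements $u_\lambda,v_\lambda\in P$ for each $\lambda\in\Lambda$.
\end{itemize}
If $\lambda=(\omega,q)$ and $\sigma\lambda=(\omega,q')$, the \textbf{step} at $\lambda$ is the rule
\[
(q,w)\longmapsto(q',v_\lambda wu_\lambda)\qquad(w\in P).
\]
We write $\approx$ for the equivalence relation on $Q\times P$ generated by all the steps.
\end{definition}

Since $\G$ is free, a program determines an identity-on-objects functor $\Theta\colon\G\to\G$ which fixes $\G_0$ pointwise and satisfies
\[
\Theta(\lambda)=(\omega,u_\lambda)\cdot\sigma\lambda\cdot(\omega,v_\lambda)
\]
for each marked loop $\lambda$ at $\omega$. These arrows are composable by (M1).

There is also an inverse program. It has permutation $\sigma^{-1}$, and attaches the elements $u_\lambda^{-1},v_\lambda^{-1}$ to $\sigma\lambda$. Its steps are the inverses of the original steps. By (M2) both functors fix the arrows $(\omega,u_\lambda)$ and $(\omega,v_\lambda)$, so they are mutually inverse. Thus $\Theta$ is an automorphism, and it restricts to an automorphism $\rho$ of $H$.

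\begin{theorem}\label{simulate}
Let $\rho$ arise from a program, and suppose that $n=\infty$ or $\rho^n=1$. For $q,q'\in Q$ and $w,w'\in P$, the elements $qw$ and $q'w'$ are conjugate in $E_n(\rho)$ if and only if $(q,w)\approx(q',w')$.
\end{theorem}

\begin{proof}
Let $f\in F$, and put $h=f\,qw\,f^{-1}$ and $\omega=of$. Then $h\in H$ if and only if $\omega qw=\omega$. By (M1) this holds if and only if $\lambda=(\omega,q)$ is a marked loop. In that case we have a factorisation
\[
(o,h)=(o,f)\cdot\lambda\cdot(\omega,w)\cdot(o,f)^{-1}
\]
in $\G$. Write $\sigma\lambda=(\omega,q^+)$ and $\Theta(o,f)=(o,f')$. By (M2) the arrow $(\omega,w)$ is fixed by $\Theta$, so
\[
\rho(h)=f'\,u_\lambda q^+v_\lambda w\,f'^{-1}.
\]
Hence $\rho(h)$ is conjugate in $F$ to $q^+(v_\lambda wu_\lambda)$, which is the result of the step at $\lambda$.

By transitivity, every marked loop labelled $q$ arises from some $f$. So every step is realised by a conjugation in $E_n(\rho)$. This proves the ``if'' part.

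For the converse, let $S$ be the set of all $F$-conjugates of elements $q''w''$ with $(q'',w'')\approx(q,w)$. The calculation above shows that $\rho(S\cap H)\subseteq S$. Applied to the inverse program, it shows that $\rho^{-1}(S\cap H)\subseteq S$. By Proposition~\ref{chain}, $S$ contains every element of $F$ that is conjugate to $qw$ in $E_n(\rho)$. Finally, if $q'w'\in S$ then $(q',w')\approx(q,w)$ by (M3).
\end{proof}

\begin{definition}
A program is \textbf{complete} if $Q$ is non-empty and $(q,w)\approx(q',w')$ holds precisely when $w$ and $w'$ lie in the same $\Gamma$-orbit.
\end{definition}

\begin{corollary}\label{undecidable}
Let $\rho$ arise from a complete program, let $q\in Q$, and suppose that $n=\infty$ or $\rho^n=1$. Then no algorithm decides whether a given element of $E_n(\rho)$ is conjugate to $q$.
\end{corollary}

\begin{proof}
By Theorem~\ref{simulate} and Proposition~\ref{orbit}, for $w\in P$ the element $qw$ is conjugate to $q$ if and only if $w\in R$. Now apply Theorem~\ref{borisov}.
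\end{proof}

It remains to find markings with room for a complete program.

\section{Small index}\label{index}

When $\Omega$ is small we use many marked letters. The loops at one object will change the state, and the other loops will perform the moves.

\begin{example}\label{cyclic}
Let $X=\{a,b\}\sqcup Q$ and $\Omega=\Z/m$, with $o=0$. Let $a$ act by adding $1$, and let all other letters act trivially. Then $H$ is normal in $F$, and $\Lambda=\Omega\times Q$.

Put $c=aba^{-1}$ and $P=\langle b,c\rangle$, which is free on $b,c$. Condition (M1) holds because $b$ acts trivially, and (M2) holds because the elements of $P$ are words in $a,b$. For (M3), if $w\in P$ is written in reduced form then $qw$ is cyclically reduced and has exactly one letter from $Q$. Two such words, each beginning with that letter, are cyclic permutations of one another only if they are equal. So $(Q,P)$ is a marking.
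\end{example}

\begin{theorem}\label{thmindex}
Let $r,m\geq2$ with $(r-2)(m-1)\geq14$. The free group of rank $r$ has a normal subgroup $H$ of index $m$, with an automorphism $\rho$, such that $E_\infty(\rho)$ is residually finite and has undecidable conjugacy problem.
\end{theorem}

\begin{proof}
Use Example~\ref{cyclic} with $|Q|=r-2$, and define a program as follows.
\begin{itemize}
\item At the object $0$, let $\sigma$ permute the marked loops in a single cycle, and put $u_\lambda=v_\lambda=1$.
\item Let $\sigma$ fix the other $(r-2)(m-1)$ marked loops. For fourteen of them, choose $u_\lambda,v_\lambda$ so that the maps $w\mapsto v_\lambda wu_\lambda$ are the fourteen basic moves. For the rest put $u_\lambda=v_\lambda=1$.
\end{itemize}
The steps at $0$ give $(q,w)\approx(q',w)$ for all $q,q'\in Q$. The remaining steps then give $(q,w)\approx(q,\gamma_i(w))$ for all $q$ and $i$. No step changes the $\Gamma$-orbit of $w$. So the program is complete, and Corollary~\ref{undecidable} applies.

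The subgroup $H$ is normal in $E_\infty(\rho)$, with quotient $C_m*\Z$. The kernel of the retraction $C_m*\Z\to C_m$ killing $\Z$ is free of rank $m$, so $E_\infty(\rho)$ has a subgroup $H\rtimes F_m$ of index $m$. By Mal'cev's theorem, a split extension of a finitely generated residually finite group by a residually finite group is residually finite. Hence so is $E_\infty(\rho)$.
\end{proof}

\begin{example}
We spell out the case $m=2$, $r=16$. Write $\gamma_i(w)=v_iwu_i$, where $u_i,v_i$ are words in $b$ and $c=aba^{-1}$. The group has generators $a,b,q_1,\ldots,q_{14},t$ and the $31$ relations
\[
[t,a^2]=[t,b]=[t,c]=1,\qquad
tq_it^{-1}=q_{i+1},\qquad
t\,aq_ia^{-1}\,t^{-1}=a\,u_iq_iv_i\,a^{-1},
\]
with subscripts modulo $14$. Conjugation by $t$ sends $q_iw$ to $q_{i+1}w$, while conjugation by $a^{-1}ta$ sends it to $u_iq_iv_iw$.
\end{example}

\section{Small rank}\label{rank}

In Example~\ref{cyclic} the subgroup $P$ avoids the marked letters altogether, which requires at least three generators. In rank two, $P$ has to involve the marked letter. However, (M2) only asks that certain paths avoid the marked \emph{loops}, and we can arrange this by choosing a subgroup $H$ that is not normal.

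\begin{theorem}\label{thmrank}
Let $r\geq2$ and $m\geq28$. The free group of rank $r$ has a subgroup $H$ of index $m$, with an automorphism $\rho$, such that $E_\infty(\rho)$ has undecidable conjugacy problem.
\end{theorem}

\begin{proof}
Choose distinct letters $a,q\in X$, and put
\[
\Omega=\Z/m,\qquad J=\{0,2,4,\ldots,26\},\qquad d=m-14.
\]
Let $a$ act by adding $1$. Let $q$ fix the fourteen points of $J$ and permute the other points in a single cycle of length $d$. Any further letters act trivially. This action is transitive. Take
\[
Q=\{q\},\qquad b=aq^da^{-1},\qquad c=a^{-1}q^da,\qquad P=\langle b,c\rangle .
\]
The marked loops are the $(\omega,q)$ with $\omega\in J$. We check that this is a marking.

Condition (M1) holds because $q^d$ acts trivially.

For (M2), let $\omega\in J$. As $m\geq28$, neither $\omega+1$ nor $\omega-1$ lies in $J$. So the paths from $\omega$ labelled $b$ and $c$ each cross an $a$-edge, go once round the $d$-cycle of $q$, and return to $\omega$. They use no marked loop, and the same follows for all products of these closed paths and their inverses.

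For (M3) we may work in the retract $\langle a,q\rangle$ of $F$. The normal closure $N$ of $q$ in this group is free on the elements $q_j=a^jqa^{-j}$, for $j\in\Z$. We have $b=q_1^d$ and $c=q_{-1}^d$, so in particular $P$ is free on $b,c$. Suppose that $qw$ and $qw'$ are conjugate, where $w,w'\in P$. Then $q_0w$ is conjugate in $N$ to $q_j(a^jw'a^{-j})$ for some $j$. In the first of these elements, $q_0$ is the only basis letter whose exponent sum is non-zero modulo $d$. In the second, $q_j$ is the only such letter. Hence $j=0$. Now $q_0w$ and $q_0w'$ are cyclically reduced words in the basis of $N$, each containing $q_0$ exactly once, so $w=w'$.

Finally, let $\sigma$ be the identity and assign the fourteen basic moves to the fourteen marked loops. This program is complete, so Corollary~\ref{undecidable} applies.
\end{proof}

\section{Finite order}\label{order}

The automorphisms constructed so far have infinite order, since they repeat a basic move indefinitely. To obtain finite order we will make the moves cancel around each cycle of $\sigma$. The basic moves will then arise from passing between cycles at different objects.

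\begin{theorem}\label{thmorder}
Let $m,n\geq2$ be integers with $(m,n)\neq(2,2)$. The free group of rank $13n+2$ has a normal subgroup $H$ of index $m$, with an automorphism $\rho$ of order $n$, such that both $E_n(\rho)$ and $E_\infty(\rho)$ have undecidable conjugacy problem.
\end{theorem}

\begin{proof}
Use Example~\ref{cyclic} with $Q=\{q_i: i\in\Z/13n\}$. Let $\sigma$ act on the marked loops at $\omega$ with cycles
\[
\begin{array}{ll}
(q_{jn},\ldots,q_{jn+n-1}) & \text{if }\omega=0,\\[2pt]
(q_{jn+1},\ldots,q_{jn+n}) & \text{if }\omega\neq0,
\end{array}
\qquad 0\leq j<13.
\]

Form a bipartite graph $\Delta$ whose vertices are the elements of $Q$ and the cycles of $\sigma$ on $\Lambda$. It has one edge for each marked loop $\lambda=(\omega,q)$, joining $q$ to the cycle containing $\lambda$. Any two consecutive letters $q_i,q_{i+1}$ occur in a common cycle, so $\Delta$ is connected. It has $13(m+n)$ vertices and $13mn$ edges. Fix a spanning tree. Since $(m-1)(n-1)\geq2$, the number of edges outside the tree is
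\[
13(mn-m-n)+1\geq14.
\]

Assign to each edge $\lambda$ a permutation $\beta_\lambda(w)=y_\lambda wx_\lambda$ of $P$, where $x_\lambda,y_\lambda\in P$. Use the fourteen basic moves on fourteen edges outside the tree, and take $x_\lambda=y_\lambda=1$ on all other edges. Complete the definition of the program by putting
\[
u_\lambda=x_\lambda^{-1}x_{\sigma\lambda},\qquad v_\lambda=y_{\sigma\lambda}y_\lambda^{-1}.
\]

We first check the order. For a marked loop $\lambda$ at $\omega$, write $\hat\lambda=(\omega,x_\lambda)\cdot\lambda\cdot(\omega,y_\lambda)$. Then
\[
\Theta(\hat\lambda)=\widehat{\sigma\lambda}.
\]
The arrows $\hat\lambda$ together with $\G_0$ generate $\G$, so $\Theta^n=1$ and hence $\rho^n=1$. After the letters $a,b$ are deleted, $\rho^k(q_0)$ becomes $q_k$ for $0\leq k<n$. So $\rho$ has order exactly $n$.

We now check completeness. The step at $\lambda$ acts on $P$ by $\beta_{\sigma\lambda}\circ\beta_\lambda^{-1}$. Thus $\approx$ is generated by the relations
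\[
(q,\beta_\lambda(w))\approx(q',\beta_{\lambda'}(w)),
\]
where $\lambda=(\omega,q)$ and $\lambda'=(\omega,q')$ lie in the same cycle of $\sigma$. Following paths in the spanning tree gives $(q,w)\approx(q',w)$ for all $q,q'$. If $\beta_\lambda=\gamma_i$, we may take $\lambda'$ to be a tree edge at the same cycle, and deduce that $(q,\gamma_i(w))\approx(q,w)$. Each generating relation preserves the $\Gamma$-orbit of the second coordinate. So the program is complete, and Corollary~\ref{undecidable} applies to both groups.
\end{proof}

\begin{remark}
Removing loops does not disconnect a graph, so $\G_0$ is connected. In Remark~\ref{zs} we may therefore choose each $f$ with $\theta_o(f)=f$, and every $t_\omega$ is a conjugate of $t$. The relation $t^n=1$ thus implies all the relations $t_\omega^n=1$. It follows that the group $E_n(\rho)$ above is a Zappa--Sz\'ep product of $F$ with the free product of $m$ copies of $C_n$.
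\end{remark}

\section{Comparison with the decidable cases}\label{comparison}

Theorems~\ref{thmindex} and~\ref{thmrank} together answer the original question.

\begin{corollary}\label{answer}
For all but finitely many pairs $(r,m)$ with $r,m\geq2$, the free group of rank $r$ has an HNN extension with one stable letter, associated subgroups of index $m$, and undecidable conjugacy problem. Every $m\geq2$ occurs with $r=16$, and every $r\geq2$ occurs with $m=28$.
\end{corollary}

As recalled in the introduction, neither $r=1$ nor $m=1$ can occur. We now show that the exception in Theorem~\ref{thmorder} is also necessary for $E_n(\rho)$. We use the following results.

\begin{theorem}\label{known}
Let $H$ be a finitely generated free group.
\begin{enumerate}
\item \textup{(Brinkmann \cite{brink})} Given $\varphi\in\mathrm{Aut}(H)$ and $h,h'\in H$, it is decidable whether $h'$ is conjugate to $\varphi^k(h)$ for some $k\in\Z$.
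\item \textup{(Bogopolski--Martino--Ventura \cite[Theorem 3.1]{bmv}, with \cite{bmmv,bm})} Let $1\to H\to E\to D\to1$ be an exact sequence of finitely presented groups. Suppose that $D$ has decidable conjugacy problem, and that for each $1\neq\delta\in D$ the subgroup $\langle\delta\rangle$ has finite index in the centraliser of $\delta$, with coset representatives computable from $\delta$. If conjugacy in $E$ is decidable for pairs of elements of $H$, then $E$ has decidable conjugacy problem.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $m\geq1$ and $n\in\{1,2,\ldots,\infty\}$. The following are equivalent.
\begin{itemize}
\item Some group $E_n(\rho)$, with $F$ finitely generated free and $H$ of index $m$, has undecidable conjugacy problem.
\item $m,n\geq2$ and $(m,n)\neq(2,2)$.
\end{itemize}
\end{theorem}

\begin{proof}
The examples are given by Theorems~\ref{thmindex} and~\ref{thmorder}. It remains to prove decidability in the other cases.

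If $n=1$ the group is $F$. If $m=1$ it is $F\rtimes C_n$. This is virtually free, hence hyperbolic, for finite $n$, and is free-by-cyclic for $n=\infty$. Conjugacy is decidable in each of these cases.

Now let $m=n=2$. Then $H$ is normal in $E=E_2(\rho)$, with quotient the infinite dihedral group $D=C_2*C_2$. In $D$ the centraliser of a reflection has order two, and the centraliser of a non-trivial translation is the translation subgroup. So $D$ satisfies the hypotheses of Theorem~\ref{known}(2).

Choose $a\in F\setminus H$, and let $\varphi$ be conjugation by $at$ on $H$. Every element of $E$ lies in $H(at)^k$ or $H(at)^kt$ for some $k\in\Z$. Thus $h,h'\in H$ are conjugate in $E$ if and only if $h'$ is conjugate in $H$ to some $\varphi^k(h)$ or some $\varphi^k(\rho(h))$. This is decided by two applications of Theorem~\ref{known}(1).
\end{proof}

\section{Future work}\label{future}

We finish with two questions that these constructions leave open.

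\begin{itemize}
\item The pairs not covered by Theorems~\ref{thmindex} and~\ref{thmrank} are those with $r,m\geq2$, $m\leq27$ and $(r-2)(m-1)\leq13$. A group with fewer relations and undecidable word problem would shorten this list. We do not know whether conjugacy is always decidable in the smallest case, $r=m=2$.

\item Theorem~\ref{simulate} describes only the conjugacy classes of the elements $qw$. A description of all the classes might show whether every recursively enumerable Turing degree occurs as the degree of the conjugacy problem of some $F{*_\rho}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{as} M.~Anshel and P.~Stebe. The solvability of the conjugacy problem for certain HNN groups. \emph{Bull. Amer. Math. Soc.} 80 (1974), 266--270.

\bibitem{ates} F.~Ate\c{s}. Relations among coset generators in Zappa--Sz\'ep products. arXiv:2612.18299, 2026.

\bibitem{bmmv} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura. The conjugacy problem is solvable in free-by-cyclic groups. \emph{Bull. London Math. Soc.} 38 (2006), 787--794.

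\bibitem{bmv} O.~Bogopolski, A.~Martino and E.~Ventura. Orbit decidability and the conjugacy problem for some extensions of groups. \emph{Trans. Amer. Math. Soc.} 362 (2010), 2003--2036.

\bibitem{bm} O.~Bogopolski and O.~Maslakova. An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group. \emph{Internat. J. Algebra Comput.} 26 (2016), 29--67.

\bibitem{bor} V.~V.~Borisov. Simple examples of groups with unsolvable word problem. \emph{Math. Notes} 6 (1969), 768--775.

\bibitem{brink} P.~Brinkmann. Detecting automorphic orbits in free groups. \emph{J. Algebra} 324 (2010), 1083--1097.

\bibitem{hnn} G.~Higman, B.~H.~Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem{lw} M.~V.~Lawson and A.~R.~Wallis. A correspondence between a class of monoids and self-similar group actions II. \emph{Internat. J. Algebra Comput.} 25 (2015), 633--668.

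\bibitem{logan} A.~D.~Logan. The conjugacy problem for ascending HNN-extensions of free groups. arXiv:2209.04357, 2022.

\bibitem{ls} R.~C.~Lyndon and P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{mih} K.~A.~Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR} 119 (1958), 1103--1105.

\bibitem{miller} C.~F.~Miller III. \emph{On Group-Theoretic Decision Problems and Their Classification}. Annals of Mathematics Studies 68, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
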